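\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,left=31mm,right=31mm,top=29mm,bottom=26mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\calA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{A short proof of dispersive homogenization\\ for waves in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of a theorem of Dohnal, Lamacz and Schweizer:
  waves in an $\eps$-periodic medium are described, with an error of
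  order $\eps$ on time intervals of length $\eps^{-2}$, by a
  well-posed dispersive equation with constant coefficients. We use
  the lowest Bloch eigenvalue, which is a periodic function of the
  wave vector, to define a Fourier multiplier. By periodicity, this
  multiplier is also diagonal in the Bloch basis, and it agrees
  exactly with the wave evolution on the lowest band. The other bands
  are controlled by the initial energy. Neither correctors nor
  estimates for Bloch eigenfunctions are needed. The proof works for
  bounded measurable coefficients in every dimension and bounds the
  error in $L^2$.
\end{abstract}

\medskip {\bf Keywords:} long-time homogenization, wave equation,
dispersion, Bloch eigenvalue

\medskip {\bf MSC:} 35B27, 35L05

\section{Introduction}

A pulse that travels far through a periodic medium slowly changes its
shape. Dohnal, Lamacz and Schweizer \cite{DLS15} proved that this
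effect is captured by a well-posed equation with constant
coefficients. The purpose of this note is to derive their theorem with
as few tools as possible.

We study the solution $u^\eps:\R^n\times[0,\infty)\to\R$ of
\begin{equation}
  \label{eq:wave}
  \del_t^2 u^\eps = \nabla\cdot\big(a_Y(x/\eps)\nabla u^\eps\big)\,,
\end{equation}
where the symmetric and positive matrix field $a_Y$ is periodic with
cell $Y=(-\pi,\pi)^n$. The initial conditions are
\begin{equation}
  \label{eq:initial}
  u^\eps(\cdot,0)=f\,,\qquad \del_t u^\eps(\cdot,0)=0\,.
\end{equation}
We write $\hat f(k)=(2\pi)^{-n/2}\int f(x)e^{-\ri k\cdot x}\,dx$ for
the Fourier transform and $\|\cdot\|$ for the norm of $L^2(\R^n)$. On
$L^2(Y)$ we use the measure $dy/|Y|$ and denote the norm by
$\|\cdot\|_Y$.

\subsection*{Known results}

\subsubsection*{Bloch analysis}

For $k\in\R^n$, let $\calA(k)=-(\nabla+\ri k)\cdot a_Y(\nabla+\ri k)$
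be the self-adjoint operator in $L^2(Y)$ with the quadratic form
\[
  q_k(\phi):=\frac1{|Y|}\int_Y \overline{(\nabla+\ri k)\phi}\cdot
  a_Y(\nabla+\ri k)\phi\,dy\,,\qquad \phi\in H^1_\per(Y)\,.
\]
Its resolvent is compact. We denote its eigenvalues by
$0\le\mu_0(k)\le\mu_1(k)\le\dots$ and choose an orthonormal basis of
eigenfunctions $\psi_m(\cdot,k)$. Since $q_{k+l}(\phi)=q_k(e^{\ri
  l\cdot y}\phi)$ for $l\in\Z^n$, the eigenvalues are periodic. In
particular,
\begin{equation}
  \label{eq:periodic}
  \mu_0(k+l)=\mu_0(k)\qquad\text{for all } k\in\R^n,\ l\in\Z^n\,.
\end{equation}
A periodicity cell is the Brillouin zone $Z=(-1/2,1/2)^n$. The function
$\mu_0$ is measurable, being an infimum of continuous functions. Near
the origin it is even and analytic \cite{CV97}, and the effective
tensors $A$ (a symmetric matrix) and $C$ are \emph{defined} by
\begin{equation}
  \label{eq:Taylor}
  \mu_0(k)=A[k]+C[k]+O(|k|^6)\,.
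\end{equation}
Here $A[k]=\sum A_{ij}k_ik_j$ and $C[k]=\sum C_{ijpq}k_ik_jk_pk_q$. The
associated differential operators are $AD^2=\sum A_{ij}\del_i\del_j$
and $CD^4=\sum C_{ijpq}\del_i\del_j\del_p\del_q$, and the same notation
is used for other tensors.

The expansion \eqref{eq:Taylor} leads to the formal model $\del_t^2
U=AD^2U-\eps^2CD^4U$, which goes back to Santosa and Symes \cite{SS91}.
This model is in general ill-posed, because $C[k]\le0$, see
\cite{COV06}.

\subsubsection*{Error estimates for long times}

A well-posed replacement is the weakly dispersive equation
\begin{equation}
  \label{eq:dispersive}
  \del_t^2 w^\eps = AD^2w^\eps+\eps^2ED^2\del_t^2w^\eps-\eps^2FD^4w^\eps\,,
\end{equation}
with symmetric, positive semi-definite tensors $E$ and $F$ that satisfy
\begin{equation}
  \label{eq:EF}
  -CD^4=ED^2AD^2-FD^4\,,\qquad\text{that is,}\qquad F[k]=C[k]+E[k]A[k]\,.
\end{equation}
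It was justified by Lamacz \cite{Lam11} for $n=1$, in \cite{DLS14} for
media with spatial symmetries, and in \cite{DLS15} without symmetries.
The proof in \cite{DLS14,DLS15} discards the higher Bloch bands,
replaces $\psi_0$ by a constant with the help of elliptic regularity,
and expands $\mu_0$. It concludes with energy estimates for
\eqref{eq:dispersive} and an interpolation lemma. The tensors $E$ and
$F$ are constructed entry by entry.

Later works reach longer times and higher accuracy, for various
effective equations. Abdulle and Pouchon \cite{AP16,AP19} and Allaire,
Lamacz and Rauch \cite{ALR} use two-scale expansions. Benoit and Gloria
\cite{BG19} construct approximate Bloch waves from higher order
correctors. Duerinckx, Gloria and Ruf \cite{DGR} extract a two-scale
expansion from the exact Bloch representation of the solution. The
operator theoretic approach to classical homogenization
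\cite{BS04,DS18} rests on approximations of the lowest spectral
projection of $\calA(k)$.

All of these arguments contain a step in which the oscillating waves
of the medium are compared with plane waves, be it through
eigenfunctions, correctors, or spectral projections.

\subsection*{A simpler proof}

We show that this step can be omitted.

\paragraph{Exact cancellation of the lowest band.}
We compare $u^\eps$ with the function $v^\eps$ given by
\begin{equation}
  \label{eq:v}
  \hat v^\eps(k,t):=\cos\big(t\sqrt{\mu_0(\eps k)}/\eps\big)\,\hat f(k)\,,
  \qquad k\in\R^n\,.
\end{equation}
By \eqref{eq:periodic}, the multiplier acts on the Bloch coefficients
of $f$ just as it acts on the Fourier coefficients. The lowest band
therefore drops out of $u^\eps-v^\eps$, whatever the shape of
$\psi_0$. The eigenvalues of the other bands are at least of order
$\eps^{-2}$, so that these bands carry an $L^2$-norm of order
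$\eps\|\nabla f\|$. This is Proposition \ref{prop:band}. It then only
remains to compare two explicit Fourier multipliers, those of $v^\eps$
and $w^\eps$.

\paragraph{Origin of the ingredients.}
For band-limited data, $v^\eps$ is the function $U^\eps$ of
\cite[Section 2.2]{DLS14}, where $u^\eps-U^\eps$ is estimated in
$L^2+L^\infty$ by means of bounds on $\psi_0$. The smallness of the
higher bands is a standard observation \cite{SS91,CV97,DLS14}. The fact
that a band function, used as a Fourier multiplier, acts diagonally on
Bloch waves is known in solid state physics as Wannier's theorem
\cite{Wan37,Sla49}. The idea of solving \eqref{eq:EF} with a large
multiple of a fixed matrix is taken from \cite{ABV16,AP16}.

Our contribution is to combine the periodicity of $\mu_0$ with the
bound on the higher bands, so that the analysis of $\psi_0$
disappears. We are not aware of an earlier proof along these lines.
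Rough coefficients, $L^2$-estimates and longer times come at no extra
cost, but results of that kind are already in \cite{BG19,ALR}. Unlike
\cite{ALR,DGR}, we obtain no approximation in the energy norm.

\medskip Section \ref{sec:main} contains the theorem and its proof. It
relies on two classical facts, the Bloch decomposition and the
existence of the expansion \eqref{eq:Taylor}. For completeness, both
are proved in Section \ref{sec:classical}.

\section{Justification of the weakly dispersive equation}
\label{sec:main}

We state the result in Subsection \ref{ssec:result} and prove it in
Subsection \ref{ssec:proof}. The tensors $E$ and $F$ are constructed in
Subsection \ref{ssec:EF}.

\subsection{The approximation theorem}
\label{ssec:result}

\begin{assumption}\label{ass:a}
  The dimension $n\ge1$ is arbitrary. The field $a_Y:\R^n\to\R^{n\times
    n}$ is measurable, $Y$-periodic and symmetric. There are constants
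  $0<\gamma\le\Lambda$ with $\gamma|\xi|^2\le\xi\cdot
  a_Y(y)\xi\le\Lambda|\xi|^2$ for all $\xi\in\R^n$ and almost all $y$.
\end{assumption}

As in \cite{DLS15}, a fourth order tensor $F$ is called symmetric and
positive semi-definite if $F_{ijpq}=F_{pqij}$ and $\sum
F_{ijpq}\xi_{ij}\xi_{pq}\ge0$ for all $\xi\in\R^{n\times n}$. We
abbreviate $\|D^5f\|:=\|\,|k|^5\hat f\,\|$.

\begin{theorem}[Approximation]\label{thm:main}
  Let Assumption \ref{ass:a} hold, let $f\in H^5(\R^n)$ and $\eps>0$.
  Let $A$ and $C$ be given by \eqref{eq:Taylor}. Let $E$ and $F$ be any
  symmetric, positive semi-definite tensors with \eqref{eq:EF}; such
  tensors exist by Lemma \ref{lem:EF}.
  \begin{enumerate}
  \item {\bf Well-posedness.} For every $T>0$, equation
    \eqref{eq:dispersive} with the initial conditions
    \eqref{eq:initial} has exactly one solution
    \[
      w^\eps\in L^\infty(0,T;H^2(\R^n))\cap W^{1,\infty}(0,T;H^1(\R^n))\,.
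    \]
  \item {\bf Error estimate.} Let $u^\eps$ be the finite energy
    solution of \eqref{eq:wave}--\eqref{eq:initial}. With a constant
    $C_1=C_1(a_Y,E)$, we have for all $t\ge0$
    \begin{equation}
      \label{eq:main}
      \|u^\eps(t)-w^\eps(t)\|\le
      4\sqrt{\Lambda/\gamma}\;\eps\,\|\nabla f\|+C_1\,\eps^4t\,\|D^5f\|\,.
    \end{equation}
    In particular, for every $T_0>0$ there is $C_0=C_0(a_Y,E,T_0,f)$
    with
    \begin{equation}
      \label{eq:long}
      \sup_{t\in[0,T_0\eps^{-2}]}\|u^\eps(t)-w^\eps(t)\|\le C_0\,\eps\,.
    \end{equation}
  \end{enumerate}
\end{theorem}

This contains the main result of \cite{DLS15}, Theorem 2.2 there. That
result assumes $n\le3$, $a_Y\in C^1$, and $f\in L^1\cap L^2$ with
compactly supported $\hat f$, which implies $f\in H^5$. It asserts
\eqref{eq:long} in the weaker norm of $L^2+L^\infty$, for a fixed pair
$(E,F)$. For the pair of Lemma \ref{lem:EF}, our $C_0$ depends only on
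$a_Y$, $T_0$ and $f$.

\subsection{Proof of Theorem \ref{thm:main}}
\label{ssec:proof}

It suffices to prove well-posedness and \eqref{eq:main} for $\eps=1$.
Indeed, $u^\eps(\eps x,\eps t)$ and $w^\eps(\eps x,\eps t)$ solve the
equations with $\eps=1$ and the initial datum $f(\eps x)$. When we
scale back, $\|\nabla f\|$ gains a factor $\eps$ and $t\|D^5f\|$ gains
a factor $\eps^4$, relative to the $L^2$-norm. We therefore set
$\eps=1$ and drop the superscript. Then $u(t)=\cos(t\sqrt L)f$, where
$L=-\nabla\cdot a_Y\nabla$ is the self-adjoint operator in $L^2(\R^n)$
with form domain $H^1(\R^n)$.

For $g\in L^2(\R^n)$ and almost every $k\in Z$ we define $g_k\in
L^2(Y)$ by
\begin{equation}
  \label{eq:fiber}
  g_k(y):=\sum_{l\in\Z^n}\hat g(k+l)\,e^{\ri l\cdot y}\,.
\end{equation}
The following statement is textbook material, compare \cite[Section
XIII.16]{RS4} and \cite{CV97,BS04}.

\begin{theorem}[Bloch decomposition]\label{thm:Bloch}
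  For $g\in L^2(\R^n)$ and $f\in H^1(\R^n)$ we have
  \begin{equation}
    \label{eq:Parseval}
    \|g\|^2=\int_Z\|g_k\|_Y^2\,dk\,,\qquad
    \int_{\R^n}\nabla\bar f\cdot a_Y\nabla f\,dx=\int_Zq_k(f_k)\,dk\,.
  \end{equation}
  If $\Phi:[0,\infty)\to\R$ is bounded and continuous, then
  $(\Phi(L)g)_k=\Phi(\calA(k))g_k$ for almost every $k\in Z$.
\end{theorem}

Apart from \eqref{eq:periodic} and \eqref{eq:Taylor}, we need only
three bounds on the eigenvalues.

\begin{lemma}[Eigenvalue bounds]\label{lem:bounds}
  We have $\mu_0(k)\le\Lambda|k|^2$ for all $k\in\R^n$. For $k\in Z$
  we have $\mu_0(k)\ge\gamma|k|^2$ and $\mu_1(k)\ge\gamma/4$.
\end{lemma}

\begin{proof}
  The upper bound is $\mu_0(k)\le q_k(1)$. Now let $k\in Z$. For
  $\phi=\sum_l c_le^{\ri l\cdot y}$, ellipticity gives
  $q_k(\phi)\ge\gamma\sum_l|k+l|^2|c_l|^2$. Since $|k+l|\ge|k|$ for all
  $l\in\Z^n$, we find $\mu_0(k)\ge\gamma|k|^2$. The span of $\psi_0$
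  and $\psi_1$ contains a unit vector $\phi$ with $c_0=0$. Since
  $|k+l|\ge1/2$ for $l\ne0$, we find $\mu_1(k)\ge q_k(\phi)\ge\gamma/4$.
\end{proof}

The next proposition is the core of the proof.

\begin{proposition}[Cancellation of the lowest band]\label{prop:band}
  Let $f\in H^1(\R^n)$ and define $v$ by $\hat
  v(k,t)=\cos(t\sqrt{\mu_0(k)})\hat f(k)$ for $k\in\R^n$. Then, for all
  $t\ge0$,
  \[
    \|u(t)-v(t)\|\le4\sqrt{\Lambda/\gamma}\;\|\nabla f\|\,.
  \]
\end{proposition}

\begin{proof}
  Fix $t$. By \eqref{eq:periodic}, the multiplier in the definition of
  $v$ has the same value in every term of the sum \eqref{eq:fiber}.
  This fact and Theorem \ref{thm:Bloch} give, for almost every $k\in
  Z$,
  \[
    v(t)_k=\cos\big(t\sqrt{\mu_0(k)}\big)f_k\,,\qquad
    u(t)_k=\cos\big(t\sqrt{\calA(k)}\big)f_k\,.
  \]
  Fix such a $k$ and expand $f_k=\sum_{m\ge0}b_m\psi_m(\cdot,k)$. In the
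  difference $u(t)_k-v(t)_k$, the term with $m=0$ vanishes. For $m\ge1$
  we have $4\le16\mu_m(k)/\gamma$ by Lemma \ref{lem:bounds}. Hence
  \begin{align*}
    \|u(t)_k-v(t)_k\|_Y^2
    &=\sum_{m\ge1}\Big|\cos\big(t\sqrt{\mu_m(k)}\big)
      -\cos\big(t\sqrt{\mu_0(k)}\big)\Big|^2\,|b_m|^2\\
    &\le\frac{16}{\gamma}\sum_{m\ge0}\mu_m(k)|b_m|^2
      =\frac{16}{\gamma}\,q_k(f_k)\,.
  \end{align*}
  We integrate over $Z$ and use \eqref{eq:Parseval} and
  $a_Y\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  {\em Step 1: Well-posedness.} In Fourier variables,
  \eqref{eq:dispersive} reads
  \[
    (1+E[k])\,\del_t^2\hat w+(A[k]+F[k])\,\hat w=0\,.
  \]
  We have $E[k]\ge0$ and $F[k]\ge0$ by assumption, and
  $A[k]\ge\gamma|k|^2$ by \eqref{eq:Taylor} and Lemma \ref{lem:bounds}.
  We can thus define $\omega(k)\ge0$ and $w$ through
  \begin{equation}
    \label{eq:omega}
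    \omega(k)^2:=\frac{A[k]+F[k]}{1+E[k]}\,,\qquad
    \hat w(k,t):=\cos(t\,\omega(k))\,\hat f(k)\,.
  \end{equation}
  Since $\omega$ grows at most quadratically, $w$ is a solution of
  class $C^j([0,\infty);H^{5-2j}(\R^n))$ for $j=0,1,2$.

  Conversely, let $w$ be any distributional solution in the class of
  the theorem. For every ball $B\subset\R^n$, the restriction of $\hat
  w$ to $B$ solves the linear ordinary differential equation
  $\del_t^2\hat w=-\omega^2\hat w$ in $L^2(B)$, where multiplication by
  $\omega^2$ is a bounded operator. The restriction is therefore smooth
  in $t$ and determined by its initial data. This proves uniqueness.

  \smallskip {\em Step 2: Comparison of frequencies.} We claim that,
  with $C_1=C_1(a_Y,E)$,
  \begin{equation}
    \label{eq:frequencies}
    \big|\omega(k)-\sqrt{\mu_0(k)}\big|\le C_1|k|^5\qquad\text{for all }k\in\R^n\,.
  \end{equation}
  Inserting \eqref{eq:EF} in \eqref{eq:omega} yields
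  \[
    \omega(k)^2=A[k]+\frac{C[k]}{1+E[k]}=A[k]+C[k]+O(|k|^6)\,.
  \]
  By \eqref{eq:Taylor}, $|\omega^2-\mu_0|=O(|k|^6)$ in a ball
  $\{|k|\le\delta\}\subset Z$. Dividing by
  $\omega+\sqrt{\mu_0}\ge\sqrt\gamma\,|k|$, we obtain
  \eqref{eq:frequencies} in this ball. For $|k|\ge\delta$, the bounds
  $\omega^2\le A[k]+|C[k]|$ and $\mu_0\le\Lambda|k|^2$ show that
  $\omega$ and $\sqrt{\mu_0}$ are each at most a constant times
  $|k|^5$.

  \smallskip {\em Step 3: Conclusion.} The cosine has Lipschitz
  constant $1$. Plancherel's theorem and \eqref{eq:frequencies}
  therefore give $\|v(t)-w(t)\|\le C_1t\,\|D^5f\|$. Together with
  Proposition \ref{prop:band}, this is \eqref{eq:main} for $\eps=1$,
  and hence for all $\eps>0$. For $\eps\le1$, estimate \eqref{eq:long}
  follows from \eqref{eq:main}, even on the longer interval
  $[0,T_0\eps^{-3}]$. For $\eps>1$ it follows from
  $\|u^\eps(t)\|+\|w^\eps(t)\|\le2\|f\|$.
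\end{proof}

\subsection{Construction of $E$ and $F$}
\label{ssec:EF}

\begin{lemma}[Decomposition]\label{lem:EF}
  Let $A\in\R^{n\times n}$ be symmetric with $A[k]\ge\gamma|k|^2$ for
  some $\gamma>0$, and let $C\in\R^{n\times n\times n\times n}$ be
  arbitrary. Set $|C|:=(\sum C_{ijpq}^2)^{1/2}$ and
  $\lambda:=|C|/\gamma$. Then the tensors
  \[
    E_{ij}:=\lambda\,\delta_{ij}\,,\qquad
    F_{ijpq}:=\tfrac12\,(C_{ijpq}+C_{pqij})+\lambda\,\delta_{ip}A_{jq}
  \]
  are symmetric and positive semi-definite, and they satisfy
  \eqref{eq:EF}.
\end{lemma}

\begin{proof}
  The symmetries, the sign of $E$, and the identity
  $F[k]=C[k]+\lambda|k|^2A[k]$ can be read off from the definition. For
  a matrix $\xi$ with rows $\xi_1,\dots,\xi_n$, the Cauchy--Schwarz
  inequality gives
  \[
    \sum F_{ijpq}\xi_{ij}\xi_{pq}
    =\sum C_{ijpq}\xi_{ij}\xi_{pq}+\lambda\sum_iA[\xi_i]
    \ge(\lambda\gamma-|C|)\sum_i|\xi_i|^2=0\,.\qedhere
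  \]
\end{proof}

\section{Two classical facts from Bloch theory}
\label{sec:classical}

Nothing in this section is new. We include the standard arguments to
show that Assumption \ref{ass:a} is all that they require. We denote
the dual of $H^1_\per(Y)$ by $H^{-1}_\per(Y)$ and note that
$\calA(k):H^1_\per(Y)\to H^{-1}_\per(Y)$ is a polynomial in $k$.

\subsection{The Bloch decomposition}

\begin{proof}[Proof of Theorem \ref{thm:Bloch}]
  {\em Step 1: Norms and forms.} The cubes $Z+l$ tile $\R^n$. By the
  theorems of Plancherel and Parseval, $g\mapsto(g_k)_{k\in Z}$ is thus
  unitary from $L^2(\R^n)$ onto $L^2(Z;L^2(Y))$. By \eqref{eq:fiber},
  it maps $H^1(\R^n)$ onto $L^2(Z;H^1_\per(Y))$, and $(\nabla
  g)_k=(\nabla+\ri k)g_k$. For compactly supported $g$, a comparison of
  Fourier coefficients shows
  \[
    g_k(y)=(2\pi)^{n/2}\sum_{z\in2\pi\Z^n}g(y+z)\,e^{-\ri k\cdot(y+z)}\,.
  \]
  Hence $(bg)_k=b\,g_k$ for bounded $Y$-periodic $b$, and this extends
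  to all $g\in L^2(\R^n)$ by density. We obtain \eqref{eq:Parseval}.

  \smallskip {\em Step 2: Functions of $L$.} By the Lax--Milgram lemma,
  $R(k):=(\calA(k)+1)^{-1}$ is a bounded map from $H^{-1}_\per(Y)$ to
  $H^1_\per(Y)$, and it depends continuously on $k\in\R^n$. For $g\in
  L^2(\R^n)$, there is therefore $h\in H^1(\R^n)$ with $h_k=R(k)g_k$.
  Polarizing \eqref{eq:Parseval}, we find $(L+1)h=g$. This proves the
  claim for $\Phi(s)=(1+s)^{-1}$, and hence for polynomials in this
  function. By the Weierstrass theorem, every bounded continuous $\Phi$
  is the pointwise limit of a uniformly bounded sequence $\Phi_j$ of
  such polynomials. The spectral theorem gives $\Phi_j(L)g\to\Phi(L)g$
  and $\Phi_j(\calA(k))g_k\to\Phi(\calA(k))g_k$. Along a subsequence,
  the first convergence holds in almost every fiber, and the claim
  follows.
\end{proof}

\subsection{The expansion of the lowest eigenvalue}

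\begin{proof}[Proof of \eqref{eq:Taylor}]
  Let $X\subset H^1_\per(Y)$ be the subspace of functions with mean
  zero. The polynomial map
  \[
    G:\C^n\times\C\times X\to H^{-1}_\per(Y)\,,\qquad
    G(k,\mu,\phi):=(\calA(k)-\mu)(1+\phi)
  \]
  vanishes at the origin. Its derivative there with respect to
  $(\mu,\phi)$ is $(\nu,\chi)\mapsto\calA(0)\chi-\nu$, which is an
  isomorphism by the Lax--Milgram lemma. The analytic implicit function
  theorem provides an eigenvalue $\mu(k)$ of $\calA(k)$, analytic near
  $k=0$, with $\mu(0)=0$. For small real $k$ we have
  $|\mu(k)|<\gamma/4$, so that $\mu(k)=\mu_0(k)$ by Lemma
  \ref{lem:bounds}. Finally, $q_{-k}(\bar\phi)=q_k(\phi)$ shows that
  $\mu_0$ is even. Its Taylor series therefore has the form
  \eqref{eq:Taylor}.
\end{proof}

\end{document}
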